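# The indices of Enriques manifolds of O'Grady and Kummer type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which indices occur for Enriques manifolds covered by hyper-Kähler manifolds of type OG6, OG10 or Kum$_n$. In particular, we construct the first Enriques manifolds of type OG6 and the first Enriques manifolds of index greater than 4.

## 1. Introduction

An *Enriques manifold* is a connected, non-simply connected complex manifold whose universal cover is a compact irreducible hyper-Kähler manifold. Its *index* is the order of its fundamental group. Its *type* is the deformation type of the cover.

The following was known.

- Oguiso–Schröer [OS] and Boissière–Nieper-Wißkirchen–Sarti [BNS] constructed examples of type K3$^{[n]}$ and index 2, and of type Kum$_n$ and index 2, 3, 4.
- Pacienza–Sarti [PS] gave finite lists of candidate indices for these two types.
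- The main result of Billi–Giovenzana–Giovenzana–Grossi [BGGG] is that type OG10 does not occur.
- According to [FRTV] (May 2026), forthcoming work of Macrì–Mongardi shows that type K3$^{[n]}$ forces index 2, and nothing had been established for type OG6.

We extend the theorem of [BGGG] to a complete determination of the indices for all known types other than K3$^{[n]}$.

**Theorem.** *Let $d\ge2$.*

1. *There is an Enriques manifold of type OG6 and index $d$ if and only if $d\in\{2,4\}$.*
2. *Let $n\ge2$ and $N=n+1$. There is an Enriques manifold of type Kum$_n$ and index $d$ if and only if $d\mid N$ and either*
   - *$d\in\{2,3,4\}$, or*
   - *$d=7$ and $N=r^2+rs+2s^2$ for some coprime integers $r,s$.*
3. *There is no Enriques manifold of type OG10.*

Thus index 7 occurs for $N=7,14,28,56,77,\dots$, first in dimension 12. Together with the announced result of Macrì–Mongardi, which we do not use, the theorem shows that the indices arising from the known hyper-Kähler manifolds are exactly $2,3,4,7$.

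Parts (1) and (2) are new, apart from the existence for $d\le4$ in (2). Part (3) is the statement of [BGGG], but the proof in its arXiv version has a gap for $d=3$. That proof asserts that polynomial (c) of its Table 1 never takes the value $176904/3=58968$, whereas it does so at $r=4$. We give a different proof which covers this case.

The new examples come from a topological obstruction to fixed points (§3). It is built on theta groups in the sense of Mumford, which O'Grady [OG] studied for types Kum$_n$ and OG6. We apply them to all classes in $H^2$ at once, including transcendental ones.

## 2. Standard facts

Throughout, $X$ is hyper-Kähler of dimension $2n$ with symplectic form $\sigma$. The lattice $\Lambda=H^2(X,\mathbb Z)$ carries the Beauville–Bogomolov form $q(x)=(x,x)$. We write $\Phi_m$ for the $m$-th cyclotomic polynomial.

**(A) Free actions** [OS]. An Enriques manifold of index $d$ is a quotient $X/\langle f\rangle$ by a free cyclic action. Here $X$ is projective, $d\mid n+1$, and $f^*\sigma=\zeta\sigma$ for a primitive $d$-th root of unity $\zeta$. The isometry $g=f^*|_\Lambda$ fixes an ample class. The complex conjugate of the holomorphic Lefschetz formula for $\Omega^1_X$ gives
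$$\sum_p(-1)^p\operatorname{tr}(f^*|H^{p,1})=0.\tag{1}$$
We will also use that $\sigma^k:H^{n-k,j}\to H^{n+k,j}$ is an isomorphism.

**(B) Monodromy.** For OG6 the lattice is $U^3\oplus\langle-2\rangle^2$, and for OG10 it is $U^3\oplus E_8(-1)^2\oplus A_2(-1)$. In both cases the monodromy group is the group $O^+(\Lambda)$ of isometries preserving the orientation of positive three-spaces [MR, On]. For Kum$_n$ the lattice is $U^3\oplus\langle-2N\rangle$. The monodromy group consists of those $g\in O^+(\Lambda)$ that act on $\Lambda^\vee/\Lambda$ as multiplication by $\det g$ [Ma2, Mo1].

By Eichler's criterion [GHS], two vectors of equal square and divisibility one in any of these lattices are related by an element of $O^+(\Lambda)$ acting trivially on $\Lambda^\vee/\Lambda$.

**(C) Torelli** [Hu, Ma1]. Let $g$ be an element of finite order of one of these monodromy groups. Let $\sigma\in\Lambda_{\mathbb C}$ be an eigenvector with $q(\sigma)=0$ and $(\sigma,\bar\sigma)>0$. Suppose that $\sigma^\perp\cap\Lambda=\Lambda^g$ and that this lattice contains a positive vector. Then there is a projective $X$ with period $\sigma$ and an automorphism $f$ with $f^*=g$.

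**(D) Automorphisms acting trivially on $\Lambda$.** They form a finite group $\operatorname{Aut}_0(X)$, whose action deforms with $X$ [HT]. For OG6 it is $(\mathbb Z/2)^8$ [MW]. For Kum$_n$ it is $(\mathbb Z/N)^4\rtimes\{\pm1\}$, where the first factor acts on $K_n(A)$ by translations [BNS].

**(E) Riemann–Roch** (see [RO]). We have $\chi(L)=N\binom{q(L)/2+n}{n}$ for Kum$_n$, and $\chi(L)=\binom{q(L)/2+6}{5}$ for OG10.

## 3. An obstruction to fixed points

Let $G\subset\operatorname{Aut}(X)$ be finite. For $x\in\Lambda$, let $\omega_x$ be its harmonic representative for a $G$-invariant metric. There is a Hermitian line bundle with connection $L_x$ whose Chern form is $\omega_x$. Since $X$ is simply connected, it is unique up to isomorphism, and its automorphisms are constants.

Put $\mathbb T=\operatorname{Hom}(\Lambda,U(1))$, and regard each $x\in\Lambda$ as a character of $\mathbb T$. The fibre product of the circle bundles attached to a basis of $\Lambda$ is a principal $\mathbb T$-bundle with connection $\mathcal P\to X$. Its line bundle associated with $x$ is $L_x$.

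For $h\in G$ we have $h^*\omega_x=\omega_{h^*x}$. By uniqueness, $h$ lifts to a diffeomorphism $\hat h$ of $\mathcal P$ that preserves the horizontal distribution and normalizes $\mathbb T$, with
$$x(\hat h\,t\,\hat h^{-1})=(h^*x)(t)\qquad(t\in\mathbb T).\tag{2}$$
The lift is unique up to $\mathbb T$. The lifts form an extension $1\to\mathbb T\to\widehat G\to G\to1$.

**Lemma 1.** *Let $h\in G$ have order $m$, and let $x\in\Lambda$ satisfy $\sum_{i=0}^{m-1}(h^*)^ix=0$. Then*
$$o_x(h):=x(\hat h^m)\in U(1)$$
*does not depend on the lift. If $h$ has a fixed point, then $o_x(h)=1$.*

*Proof.* Replacing $\hat h$ by $t\hat h$ multiplies $\hat h^m$ by $\prod_i\hat h^it\hat h^{-i}$. By (2), $x$ is trivial on this product. If $h$ fixes a point, choose a lift fixing a point of $\mathcal P$ above it. Then $\hat h^m\in\mathbb T$ has a fixed point, so it equals 1. ∎

Let $\Gamma$ be an abelian normal subgroup of $G$ acting trivially on $\Lambda$. Its preimage in $\widehat G$ is a central extension. Hence
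$$e_x(a,b)=x([\hat a,\hat b])\qquad(a,b\in\Gamma)$$
defines a homomorphism $e:\Lambda\to\operatorname{Hom}(\wedge^2\Gamma,U(1))$. By (2),
$$e_{h^*x}(a,b)=e_x(hah^{-1},hbh^{-1}).\tag{3}$$

The number $e_x(a,b)$ is the commutator of connection-preserving lifts of $a$ and $b$ to $L_x$. Replacing $\omega_x$ by another $\Gamma$-invariant representative adds an invariant one-form to the connection, which does not change these lifts. So $e$ depends only on the smooth $\Gamma$-manifold $X$, and is constant in families. If $x$ is the class of a holomorphic line bundle, the lifts are holomorphic for a suitable Chern connection. In that case $e_x$ is the usual commutator pairing of the theta group.

We write $\Gamma$ additively when convenient. If $m\Gamma=0$, we also regard $e_x$ as a $\mathbb Z/m$-valued alternating form.

## 4. Type OG6

Let $X$ be of type OG6 and $\Gamma=\operatorname{Aut}_0(X)\cong\mathbb F_2^8$. We first show that $e$ makes $\Gamma$ a Clifford module.

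**Proposition 2.** *There is a nondegenerate alternating form $\beta$ on $\Gamma$, invariant under $\operatorname{Aut}(X)$, such that the endomorphisms $J_x$ defined by $e_x(a,b)=\beta(J_xa,b)$ satisfy*
$$J_x^2=q(x)/2,\qquad J_xJ_y+J_yJ_x=(x,y)\tag{4}$$
*in $\operatorname{End}(\Gamma)$. They generate $\operatorname{End}(\Gamma)$ as an algebra. For $x\in2\Lambda^\vee$ we have $J_x=q(x)/2$.*

*Proof.* We first work on one example. Let $A=E\times F$ be a product of non-isogenous elliptic curves, let $v=(2,0,-2)$, and fix a $v$-generic polarization. Let $K$ be the moduli space of semistable sheaves with Mukai vector $v$, trivial determinant, and $c_2$ summing to zero. Let $X\to K$ be O'Grady's resolution. By [PR],
$$\Lambda=v^\perp\oplus\mathbb Z\delta_2=H^2(A,\mathbb Z)\oplus\mathbb Z\delta_1\oplus\mathbb Z\delta_2,\qquad\delta_1=(1,0,1),\quad q(\delta_i)=-2,$$
and the algebraic classes of $v^\perp$ come from determinant line bundles on $K$.

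Put $B=A\times\hat A$. Then $\Gamma=B[2]$, acting by translation and tensor product [MW]. The map
$$B\to K,\qquad(p,L)\mapsto(I_p\otimes L)\oplus(I_{-p}\otimes L^{-1})$$
is $\Gamma$-equivariant. The family $I_p\otimes L$ has Chern character $(1-[\Delta])\exp(\pi)$, where $\pi$ is the Poincaré class. By Grothendieck–Riemann–Roch, the determinant line bundle of an algebraic class $x\in v^\perp$ pulls back to a line bundle of class $2\theta_x$ on $B$, where
$$\theta_{\delta_1}=\pm\pi,\qquad\theta_x=\pm x\pm\hat x\quad\text{for }x\in\operatorname{NS}(A).$$
Here $\hat x\in H^2(\hat A,\mathbb Z)$ is the Fourier transform of $x$.

Holomorphic lifts of elements of $\Gamma$ descend from $X$ to the normal variety $K$, and then pull back to $B$. On $B$, the commutator pairing of a line bundle of class $2\theta$ is $(\alpha/2,\alpha'/2)\mapsto(-1)^{\theta(\alpha,\alpha')}$ for $\alpha,\alpha'\in H_1(B,\mathbb Z)$. Hence $e_x=\theta_x\bmod2$.

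Define $\beta=e_{\delta_1}$. Identify each elliptic curve with its dual, so that $\Gamma=E[2]^2\oplus F[2]^2$. The two summands are $\beta$-orthogonal, and on each of them
$$\beta((p,l),(p',l'))=w(p,l')+w(l,p'),$$
where $w$ is the Weil pairing. So $\beta$ is nondegenerate.

Let $u,u'\in\operatorname{NS}(A)$ be the pullbacks of the point classes of $E$ and $F$. On $E[2]^2$ we get $J_u(p,l)=(0,p)$ and $J_{u'}(p,l)=(l,0)$. On $F[2]^2$ the roles of $u$ and $u'$ are exchanged. Therefore $J_x^2=q(x)/2$ on $\mathbb Zu+\mathbb Zu'\cong U$.

Monodromy acts on $\Lambda$ and $\Gamma$ compatibly with $e$. If it acts trivially on $\Lambda^\vee/\Lambda$, it fixes $\delta_1$ modulo $2\Lambda$ and so preserves $\beta$. By (B), the identity $J_x^2=q(x)/2$ therefore holds for every $x$ of divisibility one. Such $x$ represent all classes of $\Lambda/2\Lambda$ outside $\langle\delta_1,\delta_2\rangle$.

The map $x\mapsto J_x^2-q(x)/2$ is polynomial of degree at most two on $\Lambda/2\Lambda$. Its sum over any three-dimensional affine subspace is thus zero. Each of the four remaining classes lies in such a subspace avoiding the other three, so the map vanishes identically. Polarizing gives (4).

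The Clifford algebra of $U^3\otimes\mathbb F_2$ is $M_8(\mathbb F_2)$, so the $J_x$ generate $\operatorname{End}(\Gamma)$. For $x\in2\Lambda^\vee$, (4) shows that $J_x$ is central, hence equal to the scalar $q(x)/2$. It follows that $\beta$ is the unique nonzero element of $e(2\Lambda^\vee)$.

All of this transports to every manifold of type OG6. The last description of $\beta$, together with (3), shows that it is invariant under automorphisms. ∎

### Proof of Theorem (1)

By (A) the index divides 4. It suffices to construct a free action of $\mathbb Z/4$, since its subgroup of order two then also acts freely.

**Step 1: an automorphism.** Realize $\Lambda$ as the even sublattice of the odd unimodular lattice $U^3\oplus\langle-1\rangle^2$. The latter has an orthogonal basis $\varepsilon_1,\dots,\varepsilon_8$ with squares $1,1,-1,-1,-1,-1,1,-1$. Define $g\in O^+(\Lambda)$ by
$$g\varepsilon_{2k-1}=\varepsilon_{2k},\quad g\varepsilon_{2k}=-\varepsilon_{2k-1}\quad(k=1,2,3),\qquad g\varepsilon_7=\varepsilon_7,\quad g\varepsilon_8=\varepsilon_8.$$
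Its $i$-eigenspace is isotropic and has Hermitian signature $(1,2)$. A very general positive vector in it satisfies the hypotheses of (C). We obtain $X$ and $f$ with $f^*=g$, and we apply §3 to the finite group $\langle\Gamma,f\rangle$.

**Step 2: its action on $\Gamma$.** Let $\phi(a)=faf^{-1}$. By (3), $J_{gx}=\phi^{-1}J_x\phi$.

Put $y_k=\varepsilon_{2k-1}-\varepsilon_{2k}$ and $J_k=J_{y_k}$ for $k=1,2,3$. By (4), the $J_k$ are commuting involutions, and the reflection in $y_k$ acts on the $J_x$ as conjugation by $J_k$. A sign change of $\varepsilon_j$ acts trivially on the $J_x$, because $J_{2\varepsilon_j}=0$.

The isometry $g$ is a product of these three reflections and three sign changes. Since the $J_x$ generate $\operatorname{End}(\Gamma)$, we conclude that
$$\phi=J_1J_2J_3.$$
In particular $\phi^2=1$, so $\iota=f^2$ centralizes $\Gamma$.

**Step 3: $f$ has order four.** We have $\iota^2\in\Gamma$. For a lift $\hat a$ of $a\in\Gamma$, write $\hat\iota\hat a\hat\iota^{-1}=t(\hat a)\hat a$ with $t(\hat a)\in\mathbb T$. Conjugating twice and using (2) gives
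$$y_1([\hat\iota^2,\hat a])=(y_1+g^2y_1)(t(\hat a))=1.$$
Thus $\iota^2$ lies in the radical of $e_{y_1}$. This radical is zero because $J_1$ is invertible. Hence $\iota^2=1$.

Consequently, for every $a\in\Gamma$ the automorphism $af$ has order four, and its square is $b\iota$ with $b=(1+\phi)a$.

**Step 4: some $af$ acts freely.** Let $x=\varepsilon_1+\varepsilon_3$. Since $g^2x=-x$, the number $o(b)=o_x(b\iota)$ is defined for all $b\in\Gamma$. We have $(\hat b\hat\iota)^2=t(\hat b)\hat b^2\hat\iota^2$, and $t$ is multiplicative. It follows that
$$o(b+b')\,o(0)=(-1)^{\beta(J_xb,\,b')}\,o(b)\,o(b').\tag{5}$$

For $b=(1+\phi)a$ and $b'=(1+\phi)a'$, the exponent equals $\beta(Ca,a')$, where $C=(1+\phi)J_x(1+\phi)$. Using $\phi J_x=J_{gx}\phi$ and $x-gx=y_1+y_2$, we find
$$C=(J_x+J_{gx})(1+\phi)=(J_1+J_2)(1+J_1J_2J_3)=(J_1+J_2)(1+J_3).$$
By (4), the additive commutator of $J_{\varepsilon_1+\varepsilon_7}$ with $C$ is $1+J_3$, and that of $J_{\varepsilon_5+\varepsilon_7}$ with $1+J_3$ is $1$. So $C\ne0$.

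Choose $a,a'$ with $\beta(Ca,a')=1$. Then one of the four values of $o$ in (5) differs from 1. By Lemma 1, one of $f$, $af$, $a'f$, $(a+a')f$ has a fixed-point-free square. It generates a free action of $\mathbb Z/4$. ∎

**Remark (an explicit free involution).** Take nonzero $a\in E[2]$ and $b\in F[2]$. The free involution $\psi(z,z')=(z+a,b-z')$ of $A$ acts on the space $K$ above. A $\psi$-invariant polystable sheaf descends to $A/\psi$. Its $c_2$ is then $\sum m_i([p_i]+[\psi p_i])$ with $\sum m_i=1$, and the sum of this cycle has second coordinate $b\ne0$. Hence $\psi$ acts freely on $K$ and on its resolution.

## 5. Kummer type: existence

Let $X$ be of type Kum$_n$ with $n\ge2$, and let $\Gamma\cong(\mathbb Z/N)^4$ be the translation subgroup of $\operatorname{Aut}_0(X)$. It is generated by the elements of order greater than two, so it is normal in $\operatorname{Aut}(X)$. Let $\Gamma_p\cong(\mathbb Z/p^k)^4$ be its $p$-primary part.

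**Lemma 3.** *The map $e$ induces a surjection from $\Lambda$ onto the group of alternating forms on $\Gamma_p$. The Pfaffian of $e_x|_{\Gamma_p}$ is a fixed unit times $q(x)/2$ modulo $p^k$.*

*Proof.* We may take $X=K_n(A)$. Then $\Gamma=A[N]$ and $\Lambda=H^2(A,\mathbb Z)\oplus\mathbb Z\delta$, where $2\delta$ is the exceptional divisor and $q(\delta)=-2N$.

Let $\alpha,\alpha'$ belong to a basis of $H_1(A,\mathbb Z)$, and let $T\subset A$ be the real two-torus they span. Choose $p_1,\dots,p_N\in A$ with sum zero and with distinct images in $A/T$. The map
$$T\to X,\qquad z\mapsto\{p_1+z,\dots,p_{N-1}+z,\ p_N-(N-1)z\}$$
is $T[N]$-equivariant and misses the exceptional divisor. So $\delta$ pulls back to zero. A class $x\in H^2(A,\mathbb Z)$ pulls back to a class of degree
$$\big((N-1)+(N-1)^2\big)\,x(\alpha,\alpha')=N(N-1)\,x(\alpha,\alpha').$$

The commutator of connection-preserving lifts of $\alpha/N$ and $\alpha'/N$ is the holonomy around the parallelogram they span. The integral of the invariant Chern form over this parallelogram is $1/N^2$ times the degree. Hence $e_\delta$ is trivial and, with a fixed sign,
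$$e_x(\alpha/N,\alpha'/N)=\exp\big(\pm2\pi i\,x(\alpha,\alpha')/N\big).$$
Both claims follow, since $q(x)/2$ is the Pfaffian of $x$ for $x\in H^2(A,\mathbb Z)$. ∎

### Indices 2, 3, 4

We recall the construction of [OS, BNS]. Suppose $d\mid N$. Let $A=E\times F$, let $a\in E$ have order $d$, and let $\zeta$ be a group automorphism of $F$ of order $d$. For $d\le4$, $\zeta$ fixes some $b\ne0$.

The map $(z,z')\mapsto(z+a,\zeta z')$ generates a free action on $A$. It preserves the fibre over $(0,b)$ of the sum map $A^{[N]}\to A$, and this fibre is isomorphic to $K_n(A)$. The cycle of a subscheme invariant under a nontrivial subgroup is a sum of orbits, so its sum has second coordinate $0$. Hence the action on the fibre is free.

### Index 7

Assume $7\mid N$ and $N=r^2+rs+2s^2$ with $r,s$ coprime. From $4N=(2r+s)^2+7s^2$ we get $49\nmid N$. Thus $\Gamma_7\cong\mathbb F_7^4$.

**Step 1: an isometry.** Let $g$ be the cyclic shift of $\mathbb Z^7$. Equip $\mathbb Z^7$ with the form $(x,y)=\langle(g+g^{-1}-1)x,y\rangle$, where $\langle\,,\rangle$ is the standard form. This form is unimodular, because $\Phi_6$ and $t^7-1$ have resultant 1. The signs of $2\cos(2\pi j/7)-1$ show that its signature is $(3,4)$.

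The vector $(1,\dots,1)$ has square 7, and its orthogonal complement is $S=\{\sum x_i=0\}$. The lattice $S$ is even, of determinant 7 and signature $(2,4)$. As a module it is isomorphic to $\mathbb Z[t]/\Phi_7$.

Let $I=\begin{pmatrix}2&1\\1&4\end{pmatrix}$. The two discriminant forms on $\mathbb Z/7$ are distinguished by their signatures modulo 8. So $I$ and $S$ have opposite discriminant forms, and they glue to $U^4$. The isometry $\mathrm{id}_I\oplus g$ extends to $U^4$, since $g$ has order 7 and hence acts trivially on $S^\vee/S$.

The vector $v=(r,s)\in I$ is primitive of square $2N$, so $\Lambda=v^\perp$ is the Kum$_n$ lattice. By (B), $g|_\Lambda$ is a monodromy operator. An eigenvector for $\exp(2\pi i/7)$ satisfies the hypotheses of (C). We obtain $X$ and $f$ with $f^*=g$.

**Step 2: automorphisms of order seven.** Replacing $f$ by a suitable power with exponent $\equiv1\pmod7$, we may assume that its order is a power of 7. Then $c=f^7$ lies in $\Gamma_7$.

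Let $\phi$ be conjugation by $f$ on $\Gamma$. It is unipotent on $\Gamma_7$, so on $\Gamma_7$ we have
$$1+\phi+\dots+\phi^6=(\phi-1)^6=0.$$
Take $j\in\operatorname{Aut}_0(X)\setminus\Gamma$. It acts on $\Gamma$ as $-1$. The element $\gamma=jfj^{-1}f^{-1}$ of $\operatorname{Aut}_0(X)$ centralizes $\Gamma$, so it lies in $\Gamma$. Taking seventh powers in $jfj^{-1}=\gamma f$ gives
$$-c=(1+\phi+\dots+\phi^6)\gamma+c.$$
Projecting to $\Gamma_7$ gives $c=0$. Hence $af$ has order 7 for every $a\in\Gamma_7$.

**Step 3: the action on $\Gamma_7$.** By Lemma 3, the map $e:\Lambda/7\Lambda\to(\wedge^2\Gamma_7)^\vee$ has one-dimensional kernel. The module $S/7S\cong\mathbb F_7[t]/(t-1)^6$ embeds in $\Lambda/7\Lambda$, and $(g-1)^4(S/7S)$ has dimension two. By (3), there is therefore $x\in S$ such that
$$e_x\ \text{ does not vanish on }\ (\phi-1)^4(\wedge^2\Gamma_7).\tag{6}$$
This forces $\phi$ to have a single Jordan block on $\Gamma_7$. Indeed, for every other Jordan type, the blocks on $\wedge^2\Gamma_7$ have size at most three.

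Write $\phi=\exp\nu$ on $\Gamma_7$, with $\nu^4=0$. Choose a cyclic vector $a$ and put $a_k=\nu^ka/k!$ for $0\le k\le3$. Then $\phi^ia=\sum_ki^ka_k$. On the basis vectors $a_k\wedge a_l$, the operator $\phi-1$ raises the weight $k+l$, which lies between 1 and 5. So the space in (6) is the line spanned by $a_2\wedge a_3$.

**Step 4: the obstruction.** Put $z=\sum_{0\le i<j\le6}\phi^ia\wedge\phi^ja$. For $k\le3$, the sum $\sum_{0\le i<j}i^k$ is a polynomial in $j$ over $\mathbb F_7$ with leading term $j^{k+1}/(k+1)$. Also, $\sum_{j\in\mathbb F_7}j^m$ is $0$ for $0\le m\le5$ and $-1$ for $m=6$. Hence only the terms with $(k,l)=(2,3)$ and $(3,2)$ contribute to $z$, and
$$z=\left(-\tfrac13+\tfrac14\right)a_2\wedge a_3\ne0.$$
By (6), $e_x$ is nontrivial on $z$.

Choose lifts $\hat f,\hat a$, and put $b_i=\hat f^i\hat a\hat f^{-i}$. Then
$$(\hat a\hat f)^7=b_0b_1\cdots b_6\,\hat f^7,\qquad(\hat a^{-1}\hat f)^7=(b_6\cdots b_1b_0)^{-1}\hat f^7.$$
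Since $x\in S$, the obstruction $o_x$ is defined for $f$, $af$ and $a^{-1}f$. The commutators $[b_i,b_j]$ lie in $\mathbb T$ and commute with all the $b_i$. Therefore
$$\frac{o_x(af)\,o_x(a^{-1}f)}{o_x(f)^2}=\prod_{i<j}x([b_i,b_j])=e_x(z)\ne1.$$
By Lemma 1, one of $f$, $af$, $a^{-1}f$ has no fixed point. It generates a free action of $\mathbb Z/7$. ∎

## 6. Kummer type: there are no other cases

Let $f$ generate a free action of order $d$, with $g$ and $\zeta$ as in (A). The characteristic polynomial of $g$ has degree 7 and is divisible by $\Phi_1\Phi_d$. So $d\le10$ or $d\in\{12,14,18\}$.

Subgroups also act freely. It therefore suffices to exclude $d=5,6,8,9,14$ and to prove the condition on $N$ for $d=7$. In all these cases $n\ge4$, which we now assume.

### 6.1. A trace identity

**Lemma 4.** *Let $d\ge2$ and $\tau=\operatorname{tr}(f^*|H^3)\in\mathbb Z$. There is $\kappa\in\{\pm1\}$ with $\kappa^d=1$ such that*
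$$\tau=\operatorname{tr}g+\kappa+(\kappa-1)(\zeta+\zeta^{-1}),\qquad2\tau^2=\det(1+g).$$
*If $d=2$, then $\tau=0$.*

*Proof.* By [GS], the numbers $h^{p,1}$ for $p=0,\dots,2n$ are $0,5,4,6,4,6,\dots,6,4,5,0$.

The Lie algebra $\mathfrak{so}(\Lambda_{\mathbb Q})$ acts on each $H^j$, as part of the LLV algebra (see [GKLR]). The Hodge decomposition is the eigenspace decomposition of an element of its complexification. Conjugation by $f^*$ induces $\operatorname{Ad}(g)$ on this Lie algebra. We use Schur's lemma as in [BGGG].

The Hodge numbers show that $H^3$ is the spin representation. Let $\epsilon=\det g$. Then $f^*|H^3$ is a root of unity times a lift to $\mathrm{Spin}_7$ of $\epsilon g\in\mathrm{SO}_7$. The spin character gives $2\tau^2=\det(1+\epsilon g)$. If $\epsilon=-1$, then $g$ has both eigenvalues $1$ and $-1$, so $\det(1-g)=\det(1+g)=0$. This proves the second formula.

The module $H^4/\operatorname{Sym}^2H^2$ has $h^{4,0}=0$ and $h^{3,1}=1$. Its possible nontrivial summands are $\wedge^jH^2$ for $j=1,2,3$, which would contribute $1,5,10$ to $h^{3,1}$. So its nontrivial part is one copy of $H^2$. On this copy $f^*$ acts as $\kappa g$, with $\kappa$ rational and $\kappa^d=1$. Hence $f^*$ acts on the line $H^{3,1}/\sigma H^{1,1}$ by $\kappa\zeta$.

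Let $t$ and $\mu$ be the traces of $f^*$ on $H^{1,1}$ and $H^{2,1}$. By the Lefschetz decomposition for $\sigma$, equation (1) reads
$$t\sum_{i=0}^{n-1}\zeta^i-\mu\sum_{i=0}^{n-2}\zeta^i+\kappa\zeta\sum_{i=0}^{n-3}\zeta^i=0.$$
As $\zeta^{n+1}=1$ and $\zeta\neq1$, this becomes
$$t+\kappa(1+\zeta+\zeta^{-1})=\mu(1+\zeta^{-1}).$$
The nondegenerate pairing $\int\alpha\alpha'\sigma^{n-2}\bar\sigma^{n-1}$ on $H^{2,1}$ is multiplied by $\zeta$ under $f^*$. So $\bar\mu=\zeta^{-1}\mu$, and the right side equals $\tau$. In particular $\tau=0$ if $\zeta=-1$. Substituting $t=\operatorname{tr}g-\zeta-\zeta^{-1}$ gives the first formula. ∎

If $d$ is odd or $\zeta+\zeta^{-1}$ is irrational, then $\kappa=1$. In that case
$$2(1+\operatorname{tr}g)^2=\det(1+g).$$
This rules out the following characteristic polynomials.

| $d$ | polynomial | left side | right side |
|---|---|---|---|
| 3 | $\Phi_1^5\Phi_3$ | 50 | 32 |
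| 5 | $\Phi_1^3\Phi_5$ | 18 | 8 |
| 8 | $\Phi_1^3\Phi_8$ | 32 | 16 |
| 8 | $\Phi_1^2\Phi_2\Phi_8$ | 8 | 0 |
| 9 | $\Phi_1\Phi_9$ | 8 | 2 |
| 14 | $\Phi_1\Phi_{14}$ | 18 | 14 |

Thus $d\ne5,9,14$. For $d=8$, only $\Phi_1\Phi_2^2\Phi_8$ and $\Phi_1\Phi_4\Phi_8$ remain.

For $d=3$, the rank of $\Lambda^g$ is 1 or 3. For $d=2$, Lemma 4 gives $\operatorname{tr}g=\kappa-2$, so this rank is 2 or 3. When $d=6$, applying these two facts to $f^2$ and $f^3$ leaves the following polynomials:
$$\text{(i) }\Phi_1\Phi_3\Phi_6^2,\qquad\text{(ii) }\Phi_1\Phi_2^2\Phi_3\Phi_6,\qquad\text{(iii) }\Phi_1^3\Phi_6^2\ \text{ or }\ \Phi_1^2\Phi_2\Phi_6^2.$$

### 6.2. Orders 7 and 8, and cases (i) and (ii)

We use the wall criterion of Yoshioka and Mongardi ([Yo, Mo2]; see [KLM, Theorem 2.9]). There is an embedding $\Lambda=v^\perp\subset\widetilde\Lambda=U^4$, with $v$ primitive and $q(v)=2N$, that has the following property. Suppose that $D\in\operatorname{NS}(X)$ has negative square, and that the saturation of $\mathbb Zv+\mathbb ZD$ contains a vector $u$ with
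$$0\le q(u)<(u,v)\le\tfrac12\big(q(u)+q(v)\big).\tag{7}$$
Then no Kähler class is orthogonal to $D$.

In the cases under consideration $\det g=1$ and $\Lambda^g$ has rank one. By (B), $g$ extends to $\widetilde\Lambda$, fixing $v$. The lattice $I=\widetilde\Lambda^g$ is even and positive definite of rank two, so $\det I\equiv0$ or $3\pmod4$. The binary form $q/2$ on $I$ represents $N$ primitively.

Write the minimal polynomial of $g$ as $\Phi_mR$, and let $P=\ker\Phi_m(g)\subset\widetilde\Lambda$. By unimodularity, $P^\vee$ is the orthogonal projection of $\widetilde\Lambda$. Therefore
$$R(g)P^\vee\subset P.\tag{8}$$
For $m=1$, this says that $R(1)$ kills $I^\vee/I$.

**Order 7.** Here $R(1)=7$, so $\det I=7$. The form is $r^2+rs+2s^2$, which gives the required condition on $N$.

**Order 8.** Here $R(1)=4$. The reduced forms whose discriminant group is killed by 4 are $r^2+s^2$, $r^2+2s^2$ and $2r^2+2s^2$. None of them represents a multiple of 8 primitively. This contradicts $8\mid N$.

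**Case (i).** Here $R(1)=3$, so the form is $r^2+rs+s^2$. Its primitive values are odd, contradicting $6\mid N$.

**Case (ii).** Here $R(1)=6$. If $3\nmid\det I$, the form is $r^2+s^2$, which represents no multiple of 3 primitively. So the form on $I/3I$ has rank at most one, and the isotropic vector $v$ lies in its radical. That is, $v/3\in I^\vee$.

Choose $w\in\widetilde\Lambda$ projecting to $v/3$. The vector $u=v-w-g^3w$ is fixed by $g^3$. Hence
$$u=v/3+x,\qquad x\in P_{\mathbb Q},\quad P=\ker\Phi_3(g).$$
The lattice $P$ is orthogonal to $v$, to $\sigma$ and to an invariant ample class. So it is a negative definite sublattice of $\operatorname{NS}(X)$. It has rank two and an isometry of order three, so $P\cong A_2(-k)$. By (8), $2(g-1)P^\vee\subset P$. Hence $3k^2\le12$, that is, $k\le2$.

The squared covering radius of $A_2$ is $2/3$. After translating $u$ by an element of $P$, we may therefore assume $q(x)\ge-4/3$. Since $N\ge6$,
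$$0\le\frac{2N}9-\frac43\le q(u)\le\frac{2N}9,\qquad(u,v)=\frac{2N}3.$$
So (7) holds. The class $D=3u-v\in P$ is nonzero because $v$ is primitive, and it is orthogonal to an invariant ample class. This contradicts the wall criterion.

### 6.3. Case (iii)

Put $\iota=f^3$ and $h=f^2$. We show that $h$ has a fixed point. In this case $\Lambda^\iota=\Lambda^g$, and this lattice has rank at most three.

Decompose $\Gamma_3\cong(\mathbb Z/3^k)^4$ into the eigenspaces $\Gamma^+\oplus\Gamma^-$ of $\iota$. Since $\iota$ preserves $q$, Lemma 3 shows that it has determinant 1 on $\Gamma_3$. By Lemma 3 and averaging, $\Lambda^\iota$ maps onto the $\iota$-invariant alternating forms on $\Gamma_3$. The rank bound then excludes $\iota=\pm1$ on $\Gamma_3$. Hence both $\Gamma^\pm$ are free of rank two.

Choose $x_\pm\in\Lambda^g$ mapping to generators of $(\wedge^2\Gamma^\pm)^\vee$. By Lemma 3, $q(x_\pm)\equiv0$ and $(x_+,x_-)\not\equiv0\pmod3$. By Hensel's lemma, we can choose $x=x_-+mx_+$ with $q(x)$ divisible by an arbitrarily high power of 3. Being $g$-invariant, $x$ is the class of a holomorphic line bundle $L$. The form $e_x$ is nondegenerate on $\Gamma^-$. By (E), we may arrange that $\chi(L)/3^k$ is an integer prime to 3.

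The lifts to $L$ of the elements of $\Gamma^-\rtimes\langle f\rangle$ form a central extension by $\mathbb C^*$. The part over $\Gamma^-$ is a Heisenberg group. It has a unique irreducible representation $W$ of weight one, and $\dim W=3^k$. Write $H^i(X,L)=W\otimes M_i$.

Choose a lift $\tilde h$ of order three. By Schur's lemma it acts as $A\otimes B_i$, with $A$ independent of $i$. We normalize so that $A^3=1$ and $B_i^3=1$. With $\omega=\exp(2\pi i/3)$, we have
$$\sum_i(-1)^i\operatorname{tr}B_i\equiv\chi(L)/3^k\not\equiv0\pmod{1-\omega}.$$

Lifts $\tilde a$ of the elements $a\in\Gamma^-$ give a basis of $\operatorname{End}(W)$. Computing the trace of conjugation by $A$ in this basis gives
$$|\operatorname{tr}A|^2=\sum_{a\in(\Gamma^-)^h}[\tilde h,\tilde a].$$
The summand is a character of $(\Gamma^-)^h$. Conjugation by a lift of $\iota$ shows that this character is invariant under $a\mapsto-a$. The group has odd order, so the character is trivial and $\operatorname{tr}A\ne0$.

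The holomorphic Lefschetz number of $\tilde h$ is therefore nonzero, and $h$ has a fixed point. This contradiction completes the proof of Theorem (2). ∎

## 7. Type OG10

By (A), it suffices to exclude $d=2$ and $d=3$. The odd cohomology vanishes, and $h^{p,1}=22,22,23,22,22$ for $p=1,3,5,7,9$ [dCRS].

Let $t$ be the trace of $f^*$ on $H^{1,1}$, and let $\eta$ be its eigenvalue on the line $H^{5,1}/\sigma^2H^{1,1}$. Equation (1) gives $t(1+\zeta+\dots+\zeta^4)+\eta=0$. So $t=\eta\zeta$ is a $d$-th root of unity.

For $d=2$ this is impossible, because $t\equiv22\pmod2$.

Let $d=3$. Then $t=\operatorname{tr}g+1$ is an integer, so $t=1$. Hence $T=\Lambda^g$ has signature $(1,7)$. This is the case not excluded by the computation in [BGGG]. Freeness is an open condition, so after a small equivariant deformation we may assume $\operatorname{NS}(X)=T$.

**Step 1: $T$ contains a class of square $-4$.** The isometry $g$ acts trivially on $\Lambda^\vee/\Lambda=\mathbb Z/3$, and $T^\vee=\frac13(1+g+g^2)\Lambda^\vee$. Hence $3T^\vee\subset T$.

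If the form on $T/3T$ were zero, $T(1/3)$ would be even unimodular of signature $(1,7)$, which is impossible. So $T\otimes\mathbb Z_3$ represents a unit, and therefore represents $-2$ or $-4$.

For $p\ne3$, the lattice $T\otimes\mathbb Z_p$ is even unimodular of rank 8, so it contains $U$. By the local–global principle for indefinite lattices of rank at least four [Ca, Ch. 9], $T$ represents $-2$ or $-4$.

Every invariant line bundle descends to $X/\langle f\rangle$, so its Euler characteristic is divisible by 3. By (E), a class of square $-2$ has Euler characteristic 1. Thus there is $D\in T$ with $q(D)=-4$. It necessarily has divisibility one.

**Step 2: such a class forces a fixed point.** We use two results.

- Let $J$ be the compactified intermediate Jacobian fibration of a very general cubic fourfold. It is of type OG10, has Picard rank two, and has a projective Mukai flop along its zero section $\mathbb P^5$ [Sa, Theorem 2]. The corresponding wall of the Kähler cone is $D_0^\perp$, where $q(D_0)=-4$ [MO]. The curves with class proportional to $D_0$ are the flopped curves, so their union is this $\mathbb P^5$.
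- Suppose $b_2>5$ and $z$ is a negative class. Consider the complex structures in a component of Teichmüller space for which $z$ has type $(1,1)$, is positive on the Kähler cone, and defines a wall of it. Among these, the homeomorphism type of the union of the rational curves with class proportional to $z$ is constant [AV].

By (B), $D$ is a parallel transport of $D_0$, so it defines a wall of a Kähler-type chamber of $X$ [Mo2]. Each such chamber is the image, under a parallel transport Hodge isometry, of the Kähler cone of a birational hyper-Kähler model [Ma1]. Hence some model $X'$ has a wall $D'^\perp$ of its Kähler cone with $q(D')=-4$.

Choose the signs of $D'$ and $D_0$ to be positive on the Kähler cones. By (B), a parallel transport operator takes $D_0$ to $D'$. So the union $Z\subset X'$ of the rational curves with class proportional to $D'$ is homeomorphic to $\mathbb P^5$.

The birational self-map of $X'$ induced by $f$ acts trivially on $\operatorname{NS}(X')$. It is therefore an automorphism, and it preserves $Z$. Having odd order, it acts trivially on $H^*(Z,\mathbb Z)$. Its Lefschetz number on $Z$ is 6, so it has a fixed point.

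For a finite abelian group, the existence of a fixed point is an equivariant birational invariant of smooth projective varieties [KS]. Hence $f$ has a fixed point on $X$, a contradiction. This proves Theorem (3). ∎
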